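\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vm}{\mathbf{v}_0}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Existence and non-existence of chemotactic waves at the mesoscale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study travelling waves for a run-and-tumble equation coupled with a secreted signal and a consumed nutrient. We prove existence under a single explicit inequality, for all chemotactic biases and for every symmetric, compactly supported velocity measure, whether continuous, singular or discrete. Some condition is necessary: we exhibit parameters for which there is no travelling wave, unimodal or not. Uniqueness can fail within the range of existence. The main tool is a rule of signs for the coefficients of Case's modes, which holds in an arbitrary signal landscape.
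\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The run-and-tumble model}
Bands of \emph{E.~coli} can travel along a channel at constant speed \cite{Adler}. Saragosti \emph{et al.} \cite{S10,S11} described them by coupling the velocity-jump process of \cite{Stroock,Alt,ODA} with a secreted signal $S$ and a nutrient $N$. In the moving frame $z=x-ct$, the cell density $f(z,v)$ and the two concentrations satisfy
\begin{equation}\label{TW}
\begin{cases}
(v-c)\partial_z f=I-Tf, & I=\int Tf\,d\nu,\\
-cS'-D_SS''+\alpha S=\beta\rho, & \rho=\int f\,d\nu,\\
-cN'-D_NN''=-\gamma\rho N,
\end{cases}
\end{equation}
with the tumbling rate
\begin{equation}\label{T}
T=1-\chi_S\sign\big((v-c)S'(z)\big)-\chi_N\sign\big((v-c)N'(z)\big).
\end{equation}
The constants $D_S,D_N,\alpha,\beta,\gamma$ are positive, and the biases $\chi_S,\chi_N$ lie in $(0,1/2)$. We only assume that \emph{$\nu\ne\delta_0$ is a symmetric probability measure with compact support $V$}.

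A \emph{travelling wave} is a distributional solution of \eqref{TW}--\eqref{T} such that $f\ge0$ has unit mass for $dz\,d\nu$, $S$ and $N$ are bounded, and $N>0$. It is \emph{unimodal} if, after a translation, $S'>0$ for $z<0$ and $S'<0$ for $z>0$.

\subsection{Earlier work}
In the diffusion limit, a unimodal wave exists for all parameters and its speed is unique \cite{S10}. For the kinetic problem, Calvez \cite{C} constructed unimodal waves when $\nu$ has a density in $L^p$, $p>1$, under three conditions on the parameters. These involve decay exponents and H\"older constants of the uncoupled problem, which was first solved in the symmetric case in \cite{CRS}. When $\chi_N<\chi_S$, the third condition is shown in \cite{C} to be attainable only for $\chi_N$ close to $\chi_S$.

Calvez, Gosse and Twarogowska \cite{CGT1} considered finitely many velocities, with $\chi_N\le\chi_S$. They reduced the problem to a scalar equation for $c$, which they studied numerically. The computations in \cite{C,CGT1,CGT2} indicate that existence and uniqueness of unimodal waves may both fail. Whether the three conditions can be removed is asked in \cite[Section 2]{CGT2}.

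\subsection{Notations and conventions}
We follow \cite{C}. Let $\vm=\max V$, $w=v-c$ and $\chi_\pm=\chi_S\mp\chi_N$. Where $N'>0$, the tumbling rate is
\[
T_+(w)=1+\chi_+\sign w\quad\text{if }S'<0,\qquad T_-(w)=1-\chi_-\sign w\quad\text{if }S'>0 .
\]
A superscript refers to the sign of $w$, so that $T_-^+=1-\chi_S-\chi_N$. The mean run lengths $R_\pm=\int w/T_\pm\,d\nu$ are continuous decreasing functions of $c$, and $R_+<R_-$. They vanish respectively at the speeds $c_*<c^*$ given by
\begin{equation}\label{cstar}
c_*=-\chi_+\int|v-c_*|\,d\nu,\qquad c^*=\chi_-\int|v-c^*|\,d\nu .
\end{equation}
By symmetry of $\nu$, we have $|c_*|\le|\chi_+|\vm$ and $0<c^*\le\chi_-\vm$. We set $c_0=\max(c_*,0)$.

\subsection{Existence and non-existence of travelling waves}
Define the length
\[
L=\frac{\vm-c_*}{1-\chi_S-\chi_N}\quad\text{if }\chi_N\ge\chi_S,\qquad
L=\frac{\vm}{\sqrt{(1-\chi_N^2)/3}-\chi_S}\quad\text{if }\chi_N<\chi_S .
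\]
It is positive and finite for all admissible biases.

\begin{theorem}[Travelling wave]\label{th:ex}
Assume that
\begin{equation}\label{cond}
D_S>\alpha L^2+c_0L .
\end{equation}
Then there is a unimodal travelling wave with speed $c\in(c_0,c^*)$. The functions $f\in L^1\cap L^\infty$ and $S,N\in\mathcal C^2(\R)$ are positive, $N$ is increasing, and $\rho$ decays exponentially.
\end{theorem}

For instance, if $\vm=1$ and $\chi_S,\chi_N\le1/4$, then $D_S\ge11\alpha+1/2$ is enough, whatever $\nu$ is. In the diffusive scaling ($\chi_S,\chi_N=O(\eps)$, $\alpha=O(\eps^2)$, $D_S$ fixed), condition \eqref{cond} holds for all small $\eps$. We deduce Theorem \ref{th:ex} from a sign criterion valid for every $\nu$ (Proposition \ref{pr:ivt}). This criterion also covers the existence statement of \cite{C}, whose three conditions serve to produce the same signs.

The next result answers the question of \cite{CGT2} in the negative.

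\begin{theorem}[Non-existence]\label{th:non}
Assume that $\chi_N>\chi_S$, that $\nu$ has no atom in $[c_*,c^*]$, and that $V$ has at least two points above $c^*$.
\begin{enumerate}[(i)]
\item For every $\alpha>0$, there is no unimodal wave when $D_S$ is small enough. Moreover, there is $D_*\in(0,c_*L]$ such that, for fixed $D_S\neq D_*$ and all small $\alpha$, a unimodal wave exists if and only if $D_S>D_*$.
\item Assume also that $V\cap[c_*,c^*]=\emptyset$. Then, for every $\alpha>0$, there is no travelling wave at all when $D_S$ is small enough.
\end{enumerate}
\end{theorem}

Part (i) applies to every non-atomic $\nu$. Part (ii) applies, for example, to the uniform measure on $[-1,-\frac12]\cup[\frac12,1]$ when $\chi_S<\chi_N$ and $\chi_S+\chi_N<2/3$. This measure meets all the assumptions on $\nu$ made in \cite{C}. In Section \ref{sec:opt} we show that the bound $D_*\le c_*L$ is optimal among not necessarily symmetric measures, and that three wave speeds may coexist under \eqref{cond}.

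Both theorems rest on a strengthening of the monotonicity theorem of \cite{C}.

\begin{theorem}[Monotonicity]\label{th:mon}
For any travelling wave with $\nu(\{c\})=0$, there is $\lambda_0>0$ such that $\rho'\ge\lambda_0\rho$ on $\{S'>0\}$ and $\rho'\le-\lambda_0\rho$ on $\{S'<0\}$, in the sense of distributions. If the wave is unimodal, then $y\mapsto\rho(\pm y)$ is completely monotone on $(0,\infty)$.
\end{theorem}

\section{Sketch of proof}

We keep the scheme of \cite{S10,C}: freeze the signs of $S'$ and $N'$, solve the linear kinetic equation, and adjust $c$ so that $S'(0)=0$. The bounded solution of the equation for $S$ is
\begin{equation}\label{S}
S=\frac{\beta\,(A/\mu_-+B/\mu_+)}{D_S(\mu_++\mu_-)},\qquad S'=\frac{\beta\,(A-B)}{D_S(\mu_++\mu_-)},\qquad
\mu_\pm(c)=\frac{\pm c+\sqrt{c^2+4\alpha D_S}}{2D_S},
\end{equation}
where $A(z)=\mu_-\int_0^\infty e^{-\mu_-y}\rho(z+y)\,dy$ and $B(z)=\mu_+\int_0^\infty e^{-\mu_+y}\rho(z-y)\,dy$. Write $\hat g_\pm(s)=\int_0^\infty e^{-sy}g(\pm y)\,dy$. The equation for the speed is
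\begin{equation}\label{Ups}
\Upsilon(c):=\mu_-\hat\rho_+(\mu_-)-\mu_+\hat\rho_-(\mu_+)=0 .
\end{equation}

In \cite{C,CGT1}, the monotonicity of $\rho$ is obtained by deforming $\nu$. We show instead that, for finitely many velocities, the coefficient of each Case mode has a prescribed sign (Section \ref{sec:mon}). This yields inequalities between Laplace transforms which do not depend on the number of velocities, and hence pass to any $\nu$. They determine the sign of $\Upsilon$ at $c_0$ and at $c^*$ (Section \ref{sec:cou}). The function $\Upsilon$ jumps at the atoms of $\nu$, but never downwards across zero.

For non-existence (Section \ref{sec:non}), the rule of signs gives a Harnack inequality for $|\rho'|$. When $D_S$ is small, it forces $S'$ to perform strongly damped oscillations after its first zero. Then $S$ would decay faster than $\rho$, which is impossible.

\section{Preliminary results}

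\subsection{Reduction to a linear problem}
\begin{lemma}\label{le:red}
Up to the reflection $(z,v,c)\to(-z,-v,-c)$, every travelling wave satisfies $N'>0$ and $c\in(c_0,c^*)$.
\end{lemma}
\begin{proof}
The flux $\int wf\,d\nu$ is constant and integrable, so it vanishes. Integration along characteristics shows that $f(\cdot,v)\not\equiv0$ for $\nu$-a.e.\ $v\neq c$. Hence $\nu$ charges both sides of $c$, and $\rho>0$. The function $e^{cz/D_N}N'$ is therefore increasing. As $N$ is bounded, $c=0$ is impossible. If $c>0$, this function must tend to $0$ at $-\infty$, so $N'>0$.

Thus $T=T_+-\delta\sign w$ with $\delta=\chi_S(1+\sign S')\ge0$, and
\[
\frac{d}{dz}\int\frac{w^2f}{T_+}\,d\nu=R_+I+\delta\int\frac{|w|f}{T_+}\,d\nu .
\]
A positive integrable function cannot be non-decreasing, so $R_+<0$. In the same way $R_->0$.
\end{proof}

\subsection{Solution of the uncoupled problem}
To follow the atoms of $\nu$, we split $w=0$ into two points $0^\pm$, with $\sign0^\pm=\pm1$. Fix a large $W$. A \emph{law} is a probability measure $m$ on $[-W,0^-]\sqcup[0^+,W]$ that gives mass to non-zero velocities of both signs. We denote by $\la g\ra$ the integral of $g$, by $\la g\ra^\pm$ its integrals over the two halves, and we set $m^\pm=\la1\ra^\pm$. The weak limit of the law of $v-c'$ as $c'\to c\pm$ is denoted by $\nu_{c\pm}$.

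A law is \emph{finite} if it has finite support and does not charge $0^\pm$. It is \emph{admissible} if $R_+\le0\le R_-$, where $R_\pm=\la w/T_\pm\ra$, and \emph{strictly admissible} if both inequalities are strict. Admissibility means that
\[
T_-^+/T_-^-\le\la|w|\ra^+/\la|w|\ra^-\le T_+^+/T_+^- .
\]
Discretize, then rescale the positive velocities by a factor close to $1$. This shows that an admissible law is a weak limit of strictly admissible finite laws. If $R_+=0$, it is also a limit of finite laws with $R_+=0$.

A \emph{medium} is a measurable function $\sigma:\R\to[-1,1]$, and it defines the rates $T^\pm(z)=1\mp(\chi_N+\chi_S\sigma(z))$. The \emph{step medium} is $\sigma=-\sign z$. Up to Proposition \ref{pr:end} we allow $\chi_N\in(-1/2,1/2)$. The \emph{mirror} $(z,w,\chi_N)\to(-z,-w,-\chi_N)$ then exchanges the roles of $T_+$ and $T_-$.

A \emph{profile} is a function $f\ge0$ such that $I=\la Tf\ra$ is locally integrable, $\int(1-|z|)_+I\,dz=1$, and
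\begin{equation}\label{duh}
f(z,w)=\int_0^\infty I(z-wt)\exp\Big(-\int_0^tT(z-wt',w)\,dt'\Big)dt .
\end{equation}
By Lemma \ref{le:red}, a wave with $\nu(\{c\})=0$ is a multiple of an integrable profile, with $\sigma=\sign S'$ and a strictly admissible law.

\begin{lemma}\label{le:stab}
\begin{enumerate}[(i)]
\item If $m$ is strictly admissible and $\sigma=-\sign z$ for large $|z|$, there is an integrable profile.
\item Assume either that $(m,\sigma)$ has an integrable profile, or that $m$ is admissible and $\sigma$ is the step medium. Then there is exactly one profile $f$. Moreover, let $f_k$ be profiles of $(m_k,\sigma_k)$, where $m_k\to m$ weakly and $\sigma_k=\sigma$ on $[-k,k]$. Then, for every continuous $\varphi(w)$, we have $\int\varphi Tf_k\,dm_k\to\la\varphi Tf\ra$ vaguely, as measures in $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Markov chain $\mathcal P$ of tumbling positions: draw $w$ according to $m$, and move with velocity $w$ until a clock with rate $T$ rings. In the step medium it is a variant of the oscillating random walk of \cite{Kem}. Identity \eqref{duh} says that $I\,dz$ is invariant, and every invariant measure is absolutely continuous. On each square $[-r,r]^2$, the kernel dominates a positive multiple of Lebesgue measure. So the chain is irreducible, compact sets are small, and invariant measures are locally finite.

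We use three facts about such chains \cite[Chapters 8--11]{MT}. First, the chain is recurrent if it has an invariant probability, or if some compact set is reached almost surely from every point. Second, a recurrent chain has a $\sigma$-finite measure $\pi\neq0$ with $\pi\mathcal P\le\pi$; it is unique up to a factor, and it is invariant. Third, there is an invariant probability if the mean increment of $|z|$ is locally bounded, and is at most $-\eps$ outside a compact set. The third fact gives (i).

In (ii), the chain is recurrent. Indeed, in the step medium it behaves on each half-line as a random walk whose mean step $R_\pm$ does not point outwards. It therefore crosses the origin infinitely often. Given $w$, the overshoot is exponential with mean at most $W/\min T$, so $[-1,1]$ is reached almost surely. Existence and uniqueness follow.

The lower bound on the kernel is uniform in $k$, so the normalization bounds $I_k$ in $L^1_{\rm loc}$. For $\phi\in\mathcal C_c(\R)$, the expectation of $\varphi(w)\phi(\text{next position})$ is continuous in the starting point, and it converges locally uniformly as $k\to\infty$. By Fatou's lemma, any vague limit of $I_k\,dz$ is subinvariant, hence equal to $I\,dz$. For $0\le\varphi\le1$, the same argument shows that any vague limit of $\int\varphi Tf_k\,dm_k$ is at least $\la\varphi Tf\ra$. Applying this also to $1-\varphi$ gives equality.
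\end{proof}

\section{Monotonicity of the macroscopic quantities}\label{sec:mon}

\subsection{A rule of signs for Case's modes}
Let $m$ be an admissible finite law with $n$ atoms. We recall the modes used in \cite[Section 7]{C} and \cite{CGT1}. The function $Q(\lambda)=\la(T_+/w-\lambda)^{-1}\ra$ increases between its $n$ poles, so it has one zero between any two consecutive poles. Let $\Sigma$ be the set of these $n-1$ zeros, and let $\lambda_+$ be the one that separates the negative poles from the positive ones. Since $Q(0)=R_+$, we have $\lambda_+\ge0$, with equality if and only if $R_+=0$. For $\lambda\in\Sigma$, put
\[
F_\lambda=\frac1{T_+-\lambda w},\qquad\text{so that}\quad\la wF_\lambda\ra=0,\quad\la T_+F_\lambda\ra=1 .
\]
If $\lambda\ge0$, then $0<\la T_+F_\lambda\ra^-\le m^-$, hence $\la T_+F_\lambda\ra^+\ge m^+$. The case $\lambda<0$ is symmetric. Thus
\begin{equation}\label{Fpos}
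\la F_\lambda\ra^\pm>0,\qquad\la F_\lambda\ra\ge\tfrac12\min(m^+,m^-).
\end{equation}
For $\lambda\ne\lambda'$ we have $\la w^2F_\lambda F_{\lambda'}\ra=(Q(\lambda)-Q(\lambda'))/(\lambda-\lambda')=0$. So any $f$ with $\la wf\ra=0$ can be written as
\[
f=\sum_{\lambda\in\Sigma}\kappa_\lambda F_\lambda,\qquad\kappa_\lambda=\frac{\Phi_\lambda}{n_\lambda},\quad\Phi_\lambda=\la w^2F_\lambda f\ra,\quad n_\lambda=\la w^2F_\lambda^2\ra .
\]
The new point is to use this basis at every $z$, whether or not $T=T_+$ there.

\begin{proposition}[Rule of signs]\label{pr:sign}
Let $f$ be an integrable profile for a strictly admissible finite law and any medium. Then $\lambda\kappa_\lambda(z)\ge0$ for all $\lambda\in\Sigma$ and all $z\in\R$.
\end{proposition}
\begin{proof}
The profile is bounded and has zero flux. Write $T^\pm=T_+^\pm\mp\delta$ with $\delta=\chi_S(1+\sigma)$, and let $\psi^\pm=\la|w|F_\lambda f\ra^\pm$. The kinetic equation gives $\Phi_\lambda'=-T^+\psi^++T^-\psi^-$. The identity $T_+F_\lambda=1+\lambda wF_\lambda$ and the zero flux give $T_+^+\psi^+-T_+^-\psi^-=\lambda\Phi_\lambda$. Eliminating either $\psi^+$ or $\psi^-$, we obtain
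\begin{equation}\label{ode}
\Phi_\lambda'+\lambda\frac{T^+}{T_+^+}\Phi_\lambda=\frac{2\delta}{T_+^+}\psi^-,\qquad
\Phi_\lambda'+\lambda\frac{T^-}{T_+^-}\Phi_\lambda=\frac{2\delta}{T_+^-}\psi^+ .
\end{equation}
If $\lambda>0$, then $\psi^-\ge0$, and we integrate the first equation from $-\infty$ to get $\Phi_\lambda\ge0$. If $\lambda<0$, then $\psi^+\ge0$, and we integrate the second one from $+\infty$ to get $\Phi_\lambda\le0$.
\end{proof}

On an interval where $\sigma=-1$ we have $\kappa_\lambda'=-\lambda\kappa_\lambda$. Since $\Sigma\cap[0,\lambda_+)=\emptyset$, it follows that
\begin{equation}\label{decay}
\rho'+\lambda_+\rho=-\sum_\lambda(\lambda-\lambda_+)\kappa_\lambda\la F_\lambda\ra\le0 .
\end{equation}

\subsection{Complete monotonicity}
The first item below is reminiscent of Rogers' theorem \cite{Rog}, by which completely monotone jumps lead to Wiener--Hopf factors that are mixtures of exponentials. We do not use that theorem.

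\begin{proposition}\label{pr:cm}
Let $f$ be the profile of an admissible law $m$ in the step medium.
\begin{enumerate}[(i)]
\item On each half-line, $\la f\ra^+$, $\la f\ra^-$, $\rho$ and $I$ are completely monotone functions of $|z|$. They decay exponentially at $+\infty$ if $R_+<0$, and at $-\infty$ if $R_->0$.
\item The quantities $\hat\rho_\pm(s)$ and $\rho(z)$ depend continuously on $m$, $s>0$ and $z\ne0$.
\item On a compact set of laws that do not charge $0^\pm$, the profiles are uniformly bounded and the densities $\rho$ are equicontinuous on $\R$.
\item If $m$ is finite, then for $z\ge0$ we have $f=\sum_{\lambda\ge0}b_\lambda e^{-\lambda z}F_\lambda$ with $b_\lambda\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume first that $m$ is finite and strictly admissible. The growing modes vanish on $z>0$, so (iv) follows from Proposition \ref{pr:sign}. Then (i) follows from \eqref{Fpos} and the mirror. In particular $\sup I=\max I(0^\pm)$. By monotonicity and the normalization, \eqref{duh} gives $f(0,w)\le C/|w|$. It also gives $f\le C\sup I$. Therefore
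\begin{equation}\label{sup}
\sup I\le C\,m(|w|\le\eps)\sup I+C/\eps .
\end{equation}

In general, approximate $m$ by such laws and use Lemma \ref{le:stab}. Complete monotonicity is preserved, and monotone functions with a continuous vague limit converge pointwise. If $R_+<0$, then $Q(\lambda_0)<0$ for a small $\lambda_0>0$, uniformly along the approximation. So $\lambda_+\ge\lambda_0$, and \eqref{decay} gives the exponential decay. This proves (i).

Item (ii) follows from vague convergence, since the limit has no atom and the densities are uniformly bounded for $|z|\ge1$. In (iii), $m(|w|\le\eps)$ is uniformly small, so \eqref{sup} bounds $I$, $f$ and $w\partial_zf$. Hence $|\rho(z)-\rho(z')|\le C(m(|w|\le\eps)+|z-z'|/\eps)$. Finally, (iv) extends to $R_\pm=0$ by slightly moving the $n$ velocities, because $\sum b_\lambda=I(0^+)$ stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mon}]
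Approximate the law of $w$ by strictly admissible finite laws. Let $\sigma_k=\sign S'$ on $[-k,k]$, and $\sigma_k=-\sign z$ elsewhere. By Lemma \ref{le:stab}, inequality \eqref{decay}, with $\lambda_+$ replaced by a uniform lower bound $\lambda_0$, passes to the limit on the open set $\{S'<0\}$. The mirror gives the inequality on $\{S'>0\}$. The last claim is Proposition \ref{pr:cm}(i).
\end{proof}

\section{Coupling with the chemical concentrations}\label{sec:cou}

In this section all profiles refer to the step medium. We denote by $\Upsilon(c\pm)$ the value of \eqref{Ups} for the law $\nu_{c\pm}$. By Proposition \ref{pr:cm}, these are the one-sided limits of $\Upsilon$, and they coincide when $\nu(\{c\})=0$. Note that $s\hat\rho_\pm(s)=\int_0^\infty e^{-y}\rho(\pm y/s)\,dy$ increases with $s$ from $\rho(\pm\infty)$ to $\rho(0^\pm)$. It increases strictly unless $\rho$ is constant on that side.

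\subsection{The extremal speeds}
\begin{proposition}\label{pr:end}
If $R_+=0$, then $s\hat\rho_-(s)<\rho(+\infty)$ for $0<s<T_-^+/\max\supp m$. If $R_-=0$, then $s\hat\rho_+(s)<\rho(-\infty)$ for $0<s<T_+^-/|\min\supp m|$.
\end{proposition}
\begin{proof}
By the mirror, we only treat $R_+=0$. It suffices to prove the non-strict inequality for finite laws. Indeed, $s\hat\rho_-(s)\le\rho(z)$ for all $z>0$ passes to the limit, and strictness follows by increasing $s$.

\step{Step \#1. Laplace transform.}
Let $\ell=w/T_+$, $u=T_+f$ and $\theta=T_-/T_+$. Then $\la\ell\ra=0$, $\theta^+<1<\theta^-$, and $\theta-s\ell>0$. For $z<0$ we have $\ell\partial_zu=I-\theta u$. Given $g$ with $\la\ell g\ra=0$, define a function $U=U[g]$ and a number $\iota$ by
\begin{equation}\label{U}
(\theta-s\ell)U=\iota-s\ell g,\qquad\la\ell U\ra=0 .
\end{equation}
Explicitly,
\[
\iota=\frac s{p-q}\la\frac{\ell^2g}{\theta-s\ell}\ra,\qquad p=\la\frac{\ell}{\theta-s\ell}\ra^+,\qquad q=\la\frac{|\ell|}{\theta-s\ell}\ra^- .
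\]
Here $\theta^+p\ge\la\ell\ra^+=\la|\ell|\ra^-\ge\theta^-q$, so $p>q$. The Laplace transform of the equation gives $s\hat u_-(s)=U[u(0,\cdot)]$, with $\iota=s\hat I_-(s)$. By Proposition \ref{pr:cm}(iv),
\[
u(0,\cdot)=b_0+\sum_{\lambda>0}b_\lambda h_\lambda,\qquad h_\lambda=\frac1{1-\lambda\ell},\qquad b_\lambda\ge0 ,
\]
where each $\lambda$ in the sum exceeds $1/\max\ell$. Since $\rho=\la u/T_+\ra$ and $\rho(+\infty)=b_0\la1/T_+\ra$, it is enough to show that $U[1]\le1$ and $\la U[h_\lambda]\ra^\pm\le0$.

\step{Step \#2. The flat mode.}
For $g=1$, we have $(\theta-s\ell)(U-1)=\iota-\theta$. The constraint in \eqref{U} gives
\begin{equation}\label{iota}
\iota=\frac{\theta^+p-\theta^-q}{p-q}<\theta^+ .
\end{equation}
Hence $U[1]<1$.

\step{Step \#3. The decaying modes.}
Let $g=h=h_\lambda$ and $x^\pm=\la\ell^2h/(\theta-s\ell)\ra^\pm$. Put $Y=x^-/q$. It is a weighted mean of $|\ell|h$ over $\ell<0$, so $0<\lambda Y<1$. Averaging the identity
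\[
(\theta\lambda-s)\frac{\ell^2h}{\theta-s\ell}=\ell h-\frac{\theta\ell}{\theta-s\ell},
\]
and using $\theta^+p-\theta^-q\ge0$, we find
\[
(\theta^+\lambda-s)(x^++x^-)=-(\theta^+p-\theta^-q)-(\theta^--\theta^+)q\lambda Y\le-\lambda Y\theta^+(p-q).
\]
Since $0<\theta^+\lambda-s<\theta^+\lambda$, this gives $\iota\le-sY<0$. Therefore
\[
\la U\ra^-\le s\la\frac{|\ell|h-Y}{\theta-s\ell}\ra^-\le0 .
\]
The last step is Chebyshev's inequality: $|\ell|h$ increases with $|\ell|$ on $\ell<0$, and $Y$ is its mean for the weight $|\ell|/(\theta-s\ell)$. Finally, \eqref{U} gives $\la\theta U\ra=\iota$, and $\theta U\ge\iota$ on $\ell<0$. So $\la\theta U\ra^+\le m^+\iota\le0$.
\end{proof}

\subsection{The speed $c=0$}
\begin{proposition}\label{pr:zero}
Let $0<\chi_N<\chi_S$, and let $m$ be a symmetric law supported in $[-\vm,\vm]$. If $s>0$ and $3(\chi_S+s\vm)^2+\chi_N^2<1$, then
\[
\hat\rho_+(s)\ge\Gamma\hat\rho_-(s),\qquad\text{where}\quad\Gamma=\frac{\bar q_-(1-\bar q_-^2)}{\bar q_+(1-\bar q_+^2)}>1,\quad\bar q_\pm=\chi_\pm+s\vm .
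\]
\end{proposition}
\begin{proof}
The hypothesis reads $\bar q_-^2+\bar q_-\bar q_++\bar q_+^2<1$. It gives $\bar q_-<1$ and $\Gamma>1$. We may assume that $m$ is finite, with positive velocities $v_1>\dots>v_n$. For $v>0$, let $g^\pm(v)=f(0,\pm v)$, $\bar g=(g^++g^-)/2$ and $d=g^+-g^-$. Then $\la vd\ra^+=0$. For $x<1/v_1$, and at the points $x_j$ introduced below, define
\[
\D[g](x)=\la\frac{v^2g}{1-xv}\ra^+,\qquad\D_0=\D[1/v],\qquad K=\D[d]/\D_0 .
\]

\step{Step \#1. A maximum principle.}
Let $r=T_+^+/T_+^-$. We claim that $K$ is non-positive and non-increasing on $J=[-1/(rv_1),1/v_1)$.

The negative elements of $\Sigma$ are $-T_+^-x_j$, where $1/v_j<x_j<1/v_{j+1}$ and $1\le j<n$. The dispersion relation reads $\D_0(x_j)=\D_0(-x_j/r)/r>0$. The corresponding coefficients of $f(0,\cdot)$ vanish:
\[
\D[g^-](x_j)+\D[g^+](-x_j/r)/r=0 .
\]
For $z>0$, the function $f(-z,-v)$ solves the kinetic equation with $\delta=-2\chi_N<0$. The second equation in \eqref{ode}, integrated from $+\infty$, then gives
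\[
\D[g^+](x_j)+\D[g^-](-x_j/r)/r\ge0 .
\]
Subtracting, we obtain
\begin{equation}\label{K}
K(x_j)\ge K(-x_j/r),\qquad1\le j<n .
\end{equation}
Fix $x_0\in J$. The product of $\D[g](x)$ by $\prod_i(1/v_i-x)$ is a polynomial of degree less than $n$. Lagrange interpolation gives
\[
\D[g](x)=\sum_{j=0}^{n-1}\D[g](x_j)\prod_{i}\frac{1/v_i-x_j}{1/v_i-x}\prod_{k\ne j}\frac{x_k-x}{x_k-x_j}.
\]
For $x<x_0$ the coefficient of each $\D[g](x_j)$ is positive, because each of the two products has exactly $j$ negative factors. So $K(x)$ is a convex combination of $K(x_0),\dots,K(x_{n-1})$ with positive weights. Since $-x_j/r<x_0$, inequality \eqref{K} shows that the least of these values is $K(x_0)$. Thus $K(x)\ge K(x_0)$ for all $x<x_0$. As $x\to-\infty$, $K(x)\to2\la vd\ra^+=0$. The claim follows.

\step{Step \#2. Laplace transform.}
For $\chi\in\{\chi_+,\chi_-\}$, set
\[
q=\chi+sv,\qquad\Lambda=\la\frac1{1-q^2}\ra^+\Big/\la\frac{vq}{1-q^2}\ra^+ .
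\]
For $\chi=\chi_+$, we have $(1\pm q)\hat f_+(s,\pm v)=\hat I_+(s)\pm vg^\pm$. The zero flux determines $\hat I_+(s)$. The left side is treated in the same way, with $\chi=\chi_-$ and with $g^\pm$ exchanged. The result is $\hat\rho_\pm(s)=H(\chi_\pm)\pm\frac12X(\chi_\pm)$, where
\[
H=\la2v\bar g\,\frac{\Lambda v-q}{1-q^2}\ra^+,\qquad X=\la vd\Big(\frac{\Lambda v+1}{1+q}-\frac{\Lambda v-1}{1-q}\Big)\ra^+ .
\]

\step{Step \#3. The odd part is non-negative.}
Let $y_1=s/(1-\chi)$ and $y_2=-s/(1+\chi)$. Both belong to $J$, because $s\vm<1-\chi_-$. Let $j_1=\la v/(1-q)\ra^+$ and $j_2=\la v/(1+q)\ra^+$. Using $\la vd/(1-yv)\ra^+=y\D[d](y)$, we get
\[
X=C_2K(y_2)-C_1K(y_1),\qquad C_1=(\Lambda-y_1)j_1,\quad C_2=(\Lambda+y_2)j_2 .
\]
Now $\Lambda(j_1-j_2)=\la2/(1-q^2)\ra^+\ge\la1/(1-q)\ra^+\ge y_1j_1$. Hence $C_1\ge0$ and $C_1\ge C_2$. By Step \#1,
\[
X=C_1\big(K(y_2)-K(y_1)\big)-(C_1-C_2)K(y_2)\ge0 .
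\]

\step{Step \#4. The even part.}
Write $q_\pm,\Lambda_\pm$ for the values at $\chi_\pm$. On $[0,\vm]$, the ratio $(1-q_+^2)/(1-q_-^2)$ increases and the ratio $q_-/q_+$ decreases. The number $1/\Lambda_\pm$ is the mean of $vq_\pm$ for the weight $1/(1-q_\pm^2)$. By Chebyshev's inequality, $1/\Lambda_-$ is at least the mean of $vq_-$ for the weight $1/(1-q_+^2)$. So $\Lambda_+\ge\Lambda_-\bar q_-/\bar q_+$, and for every $v\in[0,\vm]$,
\[
\frac{\Lambda_+}{1-q_+^2}\ge\Gamma\frac{\Lambda_-}{1-q_-^2},\qquad\frac{q_+}{1-q_+^2}\le\Gamma\frac{q_-}{1-q_-^2}.
\]
Therefore $\hat\rho_+(s)\ge H(\chi_+)\ge\Gamma H(\chi_-)\ge\Gamma\hat\rho_-(s)$.
\end{proof}

\subsection{Crossing an atom}
Let $c\in[c_*,c^*]$ be an atom of $\nu$. Denote by $\Upsilon_t$ the value of \eqref{Ups} for the law $(1-t)\nu_{c-}+t\nu_{c+}$, $0\le t\le1$. In \cite[Section 7]{C} the jump is found to be positive for large $\alpha$. We need a statement valid for all parameters.

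\begin{lemma}\label{le:jump}
The function $t\mapsto\Upsilon_t$ is affine. Its slope is positive if $\chi_+\ge0$, or if it vanishes somewhere on $[0,1]$.
\end{lemma}
\begin{proof}
The chain $\mathcal P$, hence $I$, does not depend on $t$, and $f(z,0^\pm)=I/T^\pm$. With $\Delta(\chi)=2\chi/(1-\chi^2)$, the slope is
\[
\nu(\{c\})\big(\Delta(\chi_+)\mu_-\hat I_+(\mu_-)+\Delta(\chi_-)\mu_+\hat I_-(\mu_+)\big).
\]
It is positive if $\chi_+\ge0$. Assume that $\chi_+<0$ and $\Upsilon_t=0$. By \eqref{duh} and the monotonicity of $I$, we have $\la Tf\ra^+\le m^+I$ for $z<0$, and $\la Tf\ra^-\le m^-I$ for $z>0$. Since $T^+<T^-$ on both sides, this gives $\rho\le I\la1/T_-\ra$ for $z<0$, and $\rho\ge I\la1/T_+\ra$ for $z>0$. Moreover $\la1/T_\pm\ra=|\Delta(\chi_\pm)|\,k(|\chi_\pm|)$, where $k(\chi)=m^++(1-\chi)/(2\chi)$ is decreasing. As $|\chi_+|<\chi_-$,
\[
|\Delta(\chi_+)|\mu_-\hat I_+(\mu_-)\le\frac{\mu_-\hat\rho_+(\mu_-)}{k(|\chi_+|)}<\frac{\mu_+\hat\rho_-(\mu_+)}{k(\chi_-)}\le\Delta(\chi_-)\mu_+\hat I_-(\mu_+).\qedhere
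\]
\end{proof}

\subsection{Matching the conditions on $S$ and $N$}
\begin{proposition}\label{pr:ivt}
Let $c_0\le c_1<c_2\le c^*$, and assume that $\Upsilon(c_1+)$ is positive and $\Upsilon(c_2-)$ is negative. Then there is a wave as in Theorem \ref{th:ex}, with speed in $(c_1,c_2)$. Conversely to the sign order, any zero $c\in(c_0,c^*)$ of $\Upsilon$ that is not an atom of $\nu$ gives such a wave.
\end{proposition}
\begin{proof}
Let $c$ be the supremum of the non-atomic speeds in $(c_1,c_2)$ at which $\Upsilon>0$. Then $c\in(c_1,c_2)$ and $\Upsilon(c+)\le0$. If $c$ were an atom, we would also have $\Upsilon(c-)\ge0$, contradicting Lemma \ref{le:jump}. So $c$ is not an atom, and $\Upsilon(c)=0$ by continuity.

Now take any such zero, and rescale its profile to unit mass. It is positive and bounded, and $\rho$ is continuous and decays exponentially. Define $S$ by \eqref{S}. Then $P=S'$ vanishes at $0$ and at $\pm\infty$, and $-D_SP''-cP'+\alpha P=\beta\rho'$ for $z\neq0$. Since $z\rho'<0$, the maximum principle gives $zP<0$ for $z\neq0$. Finally, the Volterra equation
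\[
N(z)=1+\frac\gamma c\int_{-\infty}^z\big(1-e^{-c(z-y)/D_N}\big)\rho(y)N(y)\,dy
\]
has a solution with $1\le N\le e^{\gamma/c}$. It solves the third equation of \eqref{TW}, and $N'>0$. Hence \eqref{T} is the rate of the step medium.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ex}]
Condition \eqref{cond} means that $\mu_+(c_0)<1/L$. If $\chi_N\ge\chi_S$, then $c_0=c_*$, and Proposition \ref{pr:end} gives $\mu_+\hat\rho_-(\mu_+)<\rho(+\infty)\le\mu_-\hat\rho_+(\mu_-)$ for the law $\nu_{c_*+}$. If $\chi_N<\chi_S$, then $c_0=0$ and $\mu_+(0)=\mu_-(0)$. We apply Proposition \ref{pr:zero}, splitting any atom at $0$ evenly, and then Lemma \ref{le:jump}. In both cases $\Upsilon(c_0+)>0$.

Next, $\mu_-(c^*)\le\sqrt{\alpha/D_S}<1/L$ and $\vm+c^*\le(1+\chi_-)\vm$. By Proposition \ref{pr:end}, we have $\Upsilon(c^*-)<0$ provided that
\[
(1+\chi_-)\vm/L\le1-\chi_+ .
\]
If $\chi_N\ge\chi_S$, this follows from $\vm/L\le(1-\chi_-)/(1+\chi_+)$ and $\chi_+^2\le\chi_-^2$. If $\chi_N<\chi_S$, it follows from $\vm/L\le\frac35-\chi_S$ and $(1+2\chi_S)(\frac35-\chi_S)\le1-\chi_S$. We conclude by Proposition \ref{pr:ivt}.
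\end{proof}

\section{Non-existence and non-uniqueness}\label{sec:non}

\subsection{Unimodal waves}
\begin{proof}[Proof of Theorem \ref{th:non}(i)]
By Lemmas \ref{le:red} and \ref{le:stab}, the speed of a unimodal wave is a zero of $\Upsilon$ in $(c_*,c^*)$. Here $c_*>0$.

We first show that $\rho$ is not constant on $z>0$, for any $c\in[c_*,c^*]$. Only $c=c_*$ needs an argument. If $\rho$ were constant, so would be the monotone functions $\la f\ra^\pm$, and hence $I$ would equal a constant $\kappa$. The kinetic equation would then give
\[
\la\big(f(0,w)-\kappa/T_+^+\big)e^{-T_+^+z/w}\ra^+=0\qquad\text{for all }z>0 .
\]
By injectivity of the Laplace transform, $f(0,w)$ would be constant for almost every $w>0$. But by \eqref{duh} it is strictly decreasing in $w>0$, and $V$ has two points above $c_*$. This is a contradiction.

We have $\mu_-\le\alpha/c_*$ and $\mu_+\ge c_*/D_S$. By Proposition \ref{pr:cm} and compactness, $\mu_-\hat\rho_+(\mu_-)\le\rho(0)-\eps$ for some $\eps>0$ independent of $c$ and $D_S$. On the other hand, $\mu_+\hat\rho_-(\mu_+)\to\rho(0)$ as $D_S\to0$, uniformly in $c$. So $\Upsilon<0$ on $[c_*,c^*]$ when $D_S$ is small.

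At $c=c_*$, the equation $s\hat\rho_-(s)=\rho(+\infty)$ has a unique root $s_*$, and $s_*\ge1/L$ by Proposition \ref{pr:end}. Put $D_*=c_*/s_*$. As $\alpha\to0$, we have $\mu_-\to0$ and $\mu_+\to c/D_S$. If $D_S>D_*$, then $\Upsilon(c_*)>0>\Upsilon(c^*)$ for small $\alpha$, and Proposition \ref{pr:ivt} applies. Conversely, suppose that unimodal waves exist along a sequence $\alpha_k\to0$, with speeds $c_k\to c$. In \eqref{Ups}, bound $\mu_-\hat\rho_+(\mu_-)$ by $s\hat\rho_+(s)$, let $k\to\infty$, and then let $s\to0$. The profile at $c$ satisfies $(c/D_S)\hat\rho_-(c/D_S)\le\rho(+\infty)$. This forces $c=c_*$ and $D_S\ge D_*$.
\end{proof}

\subsection{Arbitrary waves}
Consider any travelling wave under the assumptions of Theorem \ref{th:non}(ii). We may take $\beta=1$. Write $D=D_S$, $P=S'$ and $\sigma=\sign P$. In this subsection, the constants $C$ depend only on $\nu,\chi_S,\chi_N,\alpha$. By Lemma \ref{le:red}, $c\in(c_*,c^*)$, so $|w|\ge1/C$ on $V$. Hence $|\rho'|\le C_0\rho$ for such a constant $C_0$. More precisely,
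\[
\rho'=\frac{1+\sigma}2\,a-\frac{1-\sigma}2\,b,\qquad a=\la\frac{\la T_-f\ra-T_-f}{w}\ra,\qquad b=\la\frac{T_+f-\la T_+f\ra}{w}\ra .
\]

\begin{lemma}[Harnack inequality]\label{le:har}
We have $0<b\le C\rho$ and
\begin{equation}\label{har}
|b'|\le C\big(b+(1+\sigma)\rho\big),\qquad\int_{z-1}^{z+1}(1+\sigma)\rho\le Cb(z),\qquad b(z')\le Ce^{C|z-z'|}b(z).
\end{equation}
The same holds for $a$, with $1-\sigma$ in place of $1+\sigma$.
\end{lemma}
\begin{proof}
By the mirror, it is enough to treat $b$. The third inequality follows from the first two by Gronwall's lemma. It implies $b>0$, since $\sigma=1$ on some interval. To prove the first two, approximate as in the proof of Theorem \ref{th:mon}, keeping $|w|\ge1/C$. The moments of the approximate profiles are locally uniformly Lipschitz, so they converge locally uniformly. We may thus assume that $m$ is finite. Then $|\lambda|\le C$ on $\Sigma$, and
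\[
b=\sum_\lambda\lambda\kappa_\lambda\la F_\lambda\ra
\]
is a sum of non-negative terms. We have $\partial_zf=-\sum\lambda\kappa_\lambda F_\lambda+e$, where $\la|e|\ra\le C(1+\sigma)\rho$. Since $b$ is a linear functional of $f$, bounded on $L^1(m)$, the first inequality follows.

In \eqref{ode}, the zero flux gives $\psi^-\ge\rho/C$ if $\lambda>0$, and $\psi^+\ge\rho/C$ if $\lambda<0$. Therefore $C|\Phi_\lambda(z)|$ is at least $\int_{z-1}^z(1+\sigma)\rho$ if $\lambda>0$, and at least $\int_z^{z+1}(1+\sigma)\rho$ if $\lambda<0$. Also $|\lambda|\ge1/C$ for $\lambda\ne\lambda_+$. In view of \eqref{Fpos}, it remains to bound from below the sums of $1/n_\lambda$ over $\lambda>\lambda_+$ and over $\lambda<\lambda_+$.

The constant $1$ and the functions $e_\lambda=n_\lambda^{-1/2}(T_+/w-\lambda)^{-1}$ form an orthonormal basis of $L^2(m)$. By our assumption on $V$, there are two sets $E_1,E_2\subset\{w>0\}$ whose masses and mutual distance are at least $1/C$. Parseval's identity gives
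\[
0=m(E_1)m(E_2)+\sum_\lambda\la\mathbf1_{E_1}e_\lambda\ra\la\mathbf1_{E_2}e_\lambda\ra .
\]
The terms with $\lambda\le\lambda_+$ are positive. For any other $\lambda$, we have $|e_\lambda|\le Cn_\lambda^{-1/2}$ on at least one of the two sets. The Cauchy--Schwarz and Bessel inequalities then yield
\[
m(E_1)m(E_2)\le C\Big(\sum_{\lambda>\lambda_+}1/n_\lambda\Big)^{1/2}.
\]
The sum over $\lambda<\lambda_+$ is handled with two subsets of $\{w<0\}$, which exist by symmetry of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}(ii)]
The derivative $P'$ is locally Lipschitz. Call \emph{excursion} a connected component of $\{P\ne0\}$. On an excursion, $y=|P|$ satisfies
\begin{equation}\label{osc}
Dy''+cy'=\alpha y-g,\qquad|g'|\le Cg,
\end{equation}
where $g=a$ if $P>0$, and $g=b$ if $P<0$. Fix $M=2C_0+2$. We choose a small $\ell_0\in(0,1)$, independent of $D$, and then take $D$ small. An excursion is \emph{short} if its length is at most $\ell_0$.

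\step{Step \#1. Short excursions dissipate.}
Let $(z_1,z_2)$ be short. Multiplying \eqref{osc} by $y$ and using Poincar\'e's inequality, we get $\int gy\le(D+\alpha\ell_0^2)\int y'^2$. Multiplying by $e^{Mz}y'$ instead, we get
\begin{align}
\frac D2\Big[e^{Mz}y'^2\Big]_{z_1}^{z_2}&\le-\Big(c-\frac{DM}2\Big)\int_{z_1}^{z_2}e^{Mz}y'^2+\int_{z_1}^{z_2}e^{Mz}(g'+Mg)y\notag\\
&\le-\frac{c_*}2\int_{z_1}^{z_2}e^{Mz}y'^2,\label{dis}
\end{align}
provided that $\ell_0$ and $D$ are small. In particular $|P'(z_2)|\le|P'(z_1)|$.

\step{Step \#2. The slope at a zero.}
If $P(z)=0$, then $A(z)=B(z)$ in \eqref{S}, and
\[
DP'(z)=B(z)-\rho(z)=-\int_0^\infty e^{-\mu_+t}\rho'(z-t)\,dt .
\]
We have $-b\le\rho'\le a$ and $\mu_+\ge c_*/D$. So \eqref{har} gives
\begin{equation}\label{slope}
-Ca(z)\le P'(z)\le Cb(z).
\end{equation}
We claim that $y'(z_1)\le Cg(z_1)$ for any excursion with a finite left endpoint $z_1$. Suppose that $P<0$ on it, the other case being symmetric, and that $P'(z_1)\neq0$. Then $z_1$ is the right endpoint of an excursion $(z_0,z_1)$ on which $P>0$. If that excursion is short, then by Step \#1, \eqref{slope} and \eqref{har},
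\[
|P'(z_1)|\le P'(z_0)\le Cb(z_0)\le Cb(z_1).
\]
If it is not short, then \eqref{har} gives $\rho(z_1)\le Cb(z_1)$, and \eqref{slope} gives $|P'(z_1)|\le Ca(z_1)\le C\rho(z_1)$. This proves the claim.

\step{Step \#3. Excursions starting at a zero are short.}
Let $(z_1,z_1+t]$, with $t\le\ell_0$, be contained in an excursion that starts at $z_1$. Let $\bar y$ be the maximum of $y$ on this interval, and $g_1=g(z_1)>0$. Integrating \eqref{osc} and using Step \#2, we get
\[
Dy'+cy\le CDg_1+\alpha\ell_0\bar y-g_1(z-z_1)/C .
\]
At a maximum point $y'\ge0$. If $\alpha\ell_0\le c_*/2$, it follows that $\bar y\le CDg_1$. A second integration then gives $0\le CDg_1t-g_1t^2/C$, that is, $t\le CD$. For small $D$ this is less than $\ell_0$, so the excursion is short.

\step{Step \#4. Conclusion.}
The function $S$ is positive and tends to $0$ at $\pm\infty$, so $P$ has a zero $\bar z$. By Step \#3, all excursions to the right of $\bar z$ are short, and $P$ has arbitrarily large zeros. Almost everywhere on $\{P=0\}$, both $P'$ and $(e^{Mz}P'^2)'$ vanish. We may therefore sum \eqref{dis} over the excursions, and we obtain $\int_{\bar z}^\infty e^{Mz}P'^2<\infty$. Hence $P$, and then $S$, are $O(e^{-Mz/2})$ at $+\infty$. But $\rho(z)\ge\rho(0)e^{-C_0z}$ for $z>0$, so by \eqref{S}, $S$ is bounded below by a positive multiple of $e^{-C_0z}$. This contradicts $M/2>C_0$.
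\end{proof}

\subsection{Optimality of the constant and coexistence of waves}\label{sec:opt}
The proof of Theorem \ref{th:non}(i) does not use the symmetry of $\nu$. It applies to any compactly supported, non-atomic $\nu$ with $c_*>0$, where $c_*$ is still the zero of $R_+$, and with $L=(\max V-c_*)/T_-^+$.

\begin{proposition}
For any biases, the supremum of $D_*/(c_*L)$ over this class of measures is $1$.
\end{proposition}
\begin{proof}
Let $m'$ be a law with two non-zero velocities and $R_+=0$, and let $w_1$ be its positive velocity. Its only mode is the flat one, so $I=b_0$ for $z>0$, and $s\hat I_-(s)=b_0\iota$ with $\iota$ as in \eqref{iota}. As $s\nearrow T_-^+/w_1$, we have $p\to\infty$ and $\iota\to\theta^+$. Hence $s\hat I_-(s)/T_-^+>b_0/T_+^+$ for any fixed $s>T_-^+/w_1$.

The law $(1-\eps)\delta_{0^+}+\eps m'$ has the same $I$. For small $\eps$, its density therefore satisfies $s\hat\rho_-(s)>\rho(1)$. By Proposition \ref{pr:cm}(ii), this persists for nearby absolutely continuous laws with $R_+=0$ and maximal velocity close to $w_1$. Translating such a law by any $c_*>0$ gives a measure $\nu$ with $s_*<s$. As $s$ is arbitrarily close to $T_-^+/w_1$, the result follows.
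\end{proof}

\begin{proposition}
Let $\chi_N>\chi_S$. There are a symmetric $\nu$ with bounded density, and $(\alpha,D_S)$ satisfying \eqref{cond}, for which unimodal waves exist with three different positive speeds.
\end{proposition}
\begin{proof}
Start from $\nu=\frac14(\delta_{-1}+\delta_{-u}+\delta_u+\delta_1)$, and let $u_0=|\chi_+|/(2-|\chi_+|)$. By \eqref{cstar}, $c_*=u$ when $u=u_0$, and $c_*<u<c^*$ when $u$ is slightly larger. Consider the law at $c=u$, with the atom split evenly. Fix $s\in(0,1/L)$, where $L$ is computed at $u_0$. By Proposition \ref{pr:end}, $\hat\rho_-(s)<\hat\rho_+(s)$ when $u=u_0$. This inequality and $s<1/L$ persist for some $u>u_0$.

For this $u$ the profile is integrable, so there is $\mu\in(0,s)$ with $\mu\hat\rho_+(\mu)=s\hat\rho_-(s)$. Take $D_S=u/(s-\mu)$ and $\alpha=D_Ss\mu$. Then $\mu_+(u)=s$ and $\mu_-(u)=\mu$. So \eqref{cond} holds, and $\Upsilon_{1/2}=0$ at $c=u$. By Lemma \ref{le:jump} and the proof of Theorem \ref{th:ex}, $\Upsilon$ takes the signs $+,-,+,-$ at four increasing non-atomic speeds. These signs and \eqref{cond} persist when $\nu$ is slightly mollified. Then $\Upsilon$ is continuous and has three zeros, and the last assertion of Proposition \ref{pr:ivt} applies.
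\end{proof}

\section{Perspectives}

Two questions remain open. First, \eqref{cond} is sufficient but not necessary. We do not know the best value of $L$ within the class of symmetric measures, either for $\chi_N\ge\chi_S$ or for $\chi_N<\chi_S$.

Second, when $V$ meets $[c_*,c^*]$, as for the uniform measure on $[-1,1]$, we exclude only unimodal waves. Theorem \ref{th:mon} still applies in that case. However, the spectrum of Case's modes is then unbounded, and our proof of Lemma \ref{le:har} does not control rapid oscillations of $S$.

\begin{thebibliography}{99}
\bibitem{Adler} J.~Adler, Chemotaxis in bacteria, \emph{Science} 153 (1966), 708--716.
\bibitem{Alt} W.~Alt, Biased random walk models for chemotaxis and related diffusion approximations, \emph{J. Math. Biol.} 9 (1980), 147--177.
\bibitem{C} V.~Calvez, Chemotactic waves of bacteria at the mesoscale, \emph{J. Eur. Math. Soc.} 22 (2020), 593--668. Section numbers refer to arXiv:1607.00429.
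\bibitem{CGT1} V.~Calvez, L.~Gosse, M.~Twarogowska, Concentration waves of chemotactic bacteria: the discrete velocity case, arXiv:1811.07563.
\bibitem{CGT2} V.~Calvez, L.~Gosse, M.~Twarogowska, A well-balanced scheme for chemotactic travelling waves at the mesoscopic scale, arXiv:1811.09161.
\bibitem{CRS} V.~Calvez, G.~Raoul, C.~Schmeiser, Confinement by biased velocity jumps: aggregation of \emph{Escherichia coli}, \emph{Kinet. Relat. Models} 8 (2015), 651--666.
\bibitem{Kem} J.~H.~B.~Kemperman, The oscillating random walk, \emph{Stochastic Process. Appl.} 2 (1974), 1--29.
\bibitem{MT} S.~Meyn, R.~L.~Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.
\bibitem{ODA} H.~G.~Othmer, S.~R.~Dunbar, W.~Alt, Models of dispersal in biological systems, \emph{J. Math. Biol.} 26 (1988), 263--298.
\bibitem{Rog} L.~C.~G.~Rogers, Wiener--Hopf factorization of diffusions and L\'evy processes, \emph{Proc. London Math. Soc.} 47 (1983), 177--191.
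\bibitem{S10} J.~Saragosti, V.~Calvez, N.~Bournaveas, A.~Buguin, P.~Silberzan, B.~Perthame, Mathematical description of bacterial traveling pulses, \emph{PLoS Comput. Biol.} 6 (2010), e1000890.
\bibitem{S11} J.~Saragosti, V.~Calvez, N.~Bournaveas, B.~Perthame, A.~Buguin, P.~Silberzan, Directional persistence of chemotactic bacteria in a traveling concentration wave, \emph{Proc. Natl. Acad. Sci. USA} 108 (2011), 16235--16240.
\bibitem{Stroock} D.~W.~Stroock, Some stochastic processes which arise from a model of the motion of a bacterium, \emph{Z. Wahrsch. Verw. Gebiete} 28 (1974), 305--315.
\end{thebibliography}

\end{document}
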